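\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Hydrodynamic and tagged particle limits of the zero range process in an unsmoothed Sinai-type environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a zero range process on a discrete circle whose jump probabilities are those of a rescaled Sinai walk, so that the macroscopic drift is a spatial white noise. Scaling limits of this model were known only after smoothing the noise, and the direct limit was an open problem. We prove that the density converges to the solution of the expected singular quasilinear equation, and that a tagged particle converges to a nonlinear Brox diffusion. The results are quenched and hold for every continuous limiting potential, however rough.

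The proof uses the relative entropy method with a local equilibrium measure fitted to the realisation of the environment, which cancels the divergent terms exactly. For initial profiles of finite energy, an initially bounded relative entropy stays bounded uniformly in the size of the system. This also yields Gaussian fluctuations out of equilibrium.
\end{abstract}

\section{Introduction}

Hydrodynamic limits describe a conservative particle system on large scales by a partial differential equation; the standard account is Kipnis and Landim \cite{KL}. In many random environments the disorder averages out and leaves only an effective coefficient. The environment of Sinai's walk \cite{Sinai} behaves differently. Seignourel \cite{Sei} showed that, when its bias is scaled by $N^{-1/2}$, a single walk converges to the diffusion of Brox \cite{Brox}, whose drift is the derivative $W'$ of a Brownian path.

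We put many particles in this environment, on a circle of $N$ sites, and let them interact by the zero range rule. The resulting model
\begin{itemize}
 \item has a drift that diverges under diffusive scaling,
 \item is in general non-reversible, since a current flows around the circle,
 \item has product stationary measures with a rough density profile,
 \item keeps the randomness of the environment in the limit.
\end{itemize}
With $\Phi$ the mean jump rate, the density $\rho$ and the position $\zeta$ of a tagged particle are expected to satisfy
\begin{equation}\label{eq:formal}
 \partial_t\rho=\tfrac12\partial_z^2\Phi(\rho)-2\partial_z\bigl(W'\Phi(\rho)\bigr),\qquad
 \mathrm{d}\zeta_t=2\frac{\Phi(\rho)}{\rho}W'(\zeta_t)\dd t+\sqrt{\frac{\Phi(\rho)}{\rho}}\dd B_t,
\end{equation}
where $\rho=\rho(t,\zeta_t)$ in the second equation. We derive both limits directly from the particle system.

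Earlier work reaches \eqref{eq:formal} in two stages. Landim, Pacheco, Sethuraman and Xue \cite{LPSX} averaged the environment over blocks of $\varepsilon N$ sites and proved a hydrodynamic limit for fixed $\varepsilon$. Funaki, Hoshino, Sethuraman and Xie \cite{FHSX} used paracontrolled calculus to send $\varepsilon\to0$ in the resulting equation, and Funaki and Xie \cite{FX} extended the solution to all times. Hudiani, Landim and Sethuraman \cite{HLS} carried out both stages for a tagged particle, and they record in their Section 1.2 that the direct hydrodynamic limit is open. We remove the averaging. We also allow any continuous potential in place of $W$, and we identify the fluctuations of the density. Our jump rates grow linearly, as in the second stage of these works. We do not treat sublinear rates.

The idea we use comes from Bal\'azs and Maxey-Hawkins \cite{BM}, who treated a bistochastically oriented two-lane graph by the relative entropy method of Yau \cite{Yau}. They let the local equilibrium measure depend on the environment, with a density that varies smoothly in the index of suitable tiles instead of the lattice position. The non-gradient terms of the entropy production then vanish identically. Our graph becomes bistochastic once each site is weighted by its stationary fugacity $m_x$, and the role of the tile index is played by the accumulated resistance of the weighted graph. We take fugacities $m_xu_x$, with $u$ regular in this coordinate. Terms of order $N^{3/2}$ per site then cancel before any estimate is made.

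Several other ingredients have precedents. Jara and Menezes \cite{JM} obtained sharp entropy bounds for reaction-diffusion and exclusion dynamics by combining a lattice solution, summation by parts and concentration, and Lemma \ref{lm:global} follows their scheme. To apply it to zero range dynamics we use a Stein equation of the kind introduced by Chen \cite{Chen}. Gon\c{c}alves and Jara \cite{GJ} corrected test functions according to the environment, and the scale function is the classical way to define Brox's diffusion. Jara, Landim and Sethuraman \cite{JLS} proved the tagged particle limit without disorder, and observed that in one dimension the Dirichlet form controls the neighbourhood of a single particle. Lemma \ref{lm:local} rests on that observation. The coupling in Section \ref{sc:hydro} is a simple case of the macroscopic stability of Bramson and Mountford \cite{BrM}. For non-equilibrium fluctuations without disorder, see Chang and Yau \cite{CY} and Landim and Sethuraman \cite{LS}.

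Section \ref{sc:2} defines the process, the environment and the local equilibrium measure. Section \ref{sc:3} states the results and Section \ref{sc:4} proves them. Two replacement estimates used on the way are proved in Section \ref{sc:5}.

\section{Notation and definitions}\label{sc:2}

Let $\T_N=\mathbb Z/N\mathbb Z$ and $\T=\mathbb R/\mathbb Z$. A configuration is $\eta\in\mathbb N_0^{\T_N}$, its number of particles is $|\eta|$, and $\delta_x$ is the configuration with a single particle at $x$. We write $\nu[f]$ for an integral and put $f^x(\eta)=f(\eta+\delta_x)$. For $a:\T_N\to\mathbb R$ let
\[
 \|a\|^2=\frac1N\sum_xa_x^2,\qquad \nabla a_x=N(a_{x+1}-a_x).
\]
A time horizon $T$ is fixed. The letters $C$ and $\gamma$ stand for large and small positive constants that do not depend on $N$.

Throughout, the jump rate $g$ satisfies
\[
 \textbf{(R)}\qquad g_*k\le g(k)\le g^*k\quad\text{for all }k\ge0,\text{ with }0<g_*\le g^*<\infty.
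\]
Each particle at $x$ jumps at rate $N^2g(\eta_x)/\eta_x$, to the right with probability $p_x\in(0,1)$ and to the left with probability $q_x=1-p_x$. The generator is
\[
 L_Nf(\eta)=N^2\sum_xg(\eta_x)\Bigl\{p_x\bigl(f(\eta-\delta_x+\delta_{x+1})-f(\eta)\bigr)+q_x\bigl(f(\eta-\delta_x+\delta_{x-1})-f(\eta)\bigr)\Bigr\}.
\]
The generator of a single walk and its transpose are
\[
 A_NG_x=N(p_x\nabla G_x-q_x\nabla G_{x-1}),\qquad
 A_N^*\varphi_x=N^2(p_{x-1}\varphi_{x-1}+q_{x+1}\varphi_{x+1}-\varphi_x).
\]

For $\phi\ge0$ let $\cP_\phi(k)=\phi^k/(Z(\phi)g(1)\cdots g(k))$ be the usual one-site probability measure, and let $R(\phi)$ be its mean. Then $\cP_\phi[g]=\phi$, the variance is $\phi R'(\phi)$, and every exponential moment is bounded for bounded $\phi$. The function $R$ is a smooth bijection of $[0,\infty)$ with $R'>0$. Put
\[
 \Phi=R^{-1},\qquad \sigma^2(\rho)=\Phi(\rho)/\rho\in[g_*,g^*],\qquad\sigma^2(0)=g(1).
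\]
A product measure $\nu=\otimes_x\cP_{\varphi_x}$ satisfies
\begin{equation}\label{eq:ibp}
 \nu\bigl[g(\eta_x)F(\eta-\delta_x)f(\eta)\bigr]=\varphi_x\,\nu[Ff^x].
\end{equation}

The probabilities $p_x$ depend on $N$. Their potential $V_N:\mathbb Z\to\mathbb R$ is defined by $V_N(0)=0$ and $V_N(x)-V_N(x-1)=\log(p_x/q_x)$. Our only assumption on the environment is
\[
 \textbf{(E)}\qquad \max_{0\le x\le N}|V_N(x)-V(x/N)|\to0\quad\text{for some }V\in C[0,1].
\]
It implies that $p_x\to\frac12$ uniformly. We extend $V$ by $V(z+1)=V(z)+V(1)$.

The Sinai-type environment is $p_x=\frac12+r_x/\sqrt N$, with $r_x$ i.i.d.\ of mean zero and variance one. Here $\max_{x\le N}|r_x|/\sqrt N\to0$ in probability, and $\log(p_x/q_x)=4r_x/\sqrt N+O(|r_x|^3N^{-3/2})$. By Donsker's theorem the rescaled potential converges in law to $4W$. As in \cite{LPSX,HLS}, Skorokhod's representation realises the environments on one probability space, on which \textbf{(E)} holds almost surely with $V=4W$. The quenched results below then give annealed ones by integration. Fractional Brownian potentials of any Hurst index are also allowed.

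Define the periodic sequences and the number
\[
 c_x=\frac1{2N}\sum_{y=x}^{x+N-1}e^{V_N(x)-V_N(y)},\qquad m_x=\frac{c_x}{p_x},\qquad j_N=\frac{1-e^{-V_N(N)}}2.
\]
Telescoping gives $p_xm_x-q_{x+1}m_{x+1}=j_N/N$. Hence $A_N^*m=0$, and for every $u$,
\begin{equation}\label{eq:div}
\begin{aligned}
 A_N^*(mu)_x&=N^2\bigl\{p_{x-1}m_{x-1}(u_{x-1}-u_x)+q_{x+1}m_{x+1}(u_{x+1}-u_x)\bigr\}\\
 &=N(c_x\nabla u_x-c_{x-1}\nabla u_{x-1})-j_N\nabla u_x.
\end{aligned}
\end{equation}
The main term is a second difference in the resistance coordinate $\sum_{y<x}(Nc_y)^{-1}$. By \textbf{(E)}, both $m_x$ and $2c_x$ differ from $m(x/N)$ by $o(1)$ uniformly, and $j_N\to j$, where
\[
 m(z)=\int_z^{z+1}e^{V(z)-V(y)}\dd y,\qquad j=\frac{1-e^{-V(1)}}2.
\]
The function $m$ is continuous, positive and periodic.

We also need a coordinate adapted to the forward walk. Let $\chi_N(0)=0$ and
\[
 \nabla\chi_N(x)=e_x:=\frac1{2N\Lambda_N}\sum_{y=x-N+1}^{x}\frac{e^{V_N(y)-V_N(x)}}{p_y},
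\]
with $\Lambda_N$ chosen so that $\chi_N(N)=1$. Telescoping gives $A_N\chi_N=j_N/\Lambda_N$. The limit $\chi$ of $\chi_N(\lfloor N\cdot\rfloor)$ is the $C^1$ diffeomorphism of $\T$ with
\[
 \chi(0)=0,\qquad \chi'(z)=\frac1\Lambda\int_{z-1}^ze^{V(y)-V(z)}\dd y,\qquad \Lambda=\lim\Lambda_N.
\]
Put $v=j/\Lambda$. For $G\in C^\infty(\T)$, Taylor's formula gives, uniformly in $x$,
\begin{equation}\label{eq:harm}
 A_N(G\circ\chi_N)_x=\mathcal AG(x/N)+o(1),\qquad \mathcal AG:=\tfrac12(\chi')^2\,G''\circ\chi+v\,G'\circ\chi.
\end{equation}

Finally we define the local equilibrium measure. Given a nonnegative $u_0\in H^1(\T)$, let $\rho^N$ solve the system of ordinary differential equations
\begin{equation}\label{eq:lattice}
 \dot\rho^N_x=A_N^*\varphi_x,\qquad \varphi_x=\Phi(\rho^N_x)=m_xu^N_x,\qquad u^N_x(0)=u_0(x/N).
\end{equation}
When $u_0$ is strictly positive and $\mu^N_t$ is the law of the process, put
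\[
 \nu^N_t=\otimes_x\cP_{\varphi_x(t)},\qquad f_t=\frac{\mathrm d\mu^N_t}{\mathrm d\nu^N_t},\qquad H_N(t)=\nu^N_t[f_t\log f_t].
\]

\section{Results}\label{sc:3}

If $V$ is $C^1$ then $m'=V'm-2j$. The equation $\partial_t\rho=\frac12\partial_z^2\Phi(\rho)-\frac12\partial_z(V'\Phi(\rho))$, which is \eqref{eq:formal} when $V=4W$, is then the same as
\begin{equation}\label{eq:pde}
 \partial_t\rho=\partial_z\bigl(\tfrac12m\,\partial_zu-ju\bigr),\qquad u=\Phi(\rho)/m.
\end{equation}
This form involves no derivative of $V$. A \emph{solution} is a bounded nonnegative $\rho$ with $u\in L^2(0,T;H^1(\T))$ such that, for all smooth $G$ and all $t\le T$,
\[
 \int_\T(\rho_t-\rho_0)G\dd z=-\int_0^t\!\!\int_\T\bigl(\tfrac12m\,\partial_zu-ju\bigr)G'\dd z\dd s.
\]

\begin{proposition}\label{pr:pde}
For every continuous $V$ and every nonnegative $\rho_0\in L^\infty(\T)$ there is a unique solution, and it is continuous on $(0,T]\times\T$. If $V^n\to V$ uniformly and uniformly bounded initial data $\rho_0^n$ converge weakly to $\rho_0$, then the solutions converge in $L^2([0,T]\times\T)$ and in $C([0,T];H^{-1})$.
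\end{proposition}

Conditions \textbf{(R)} and \textbf{(E)} are assumed in all the theorems. Let $\pi^N_t$ be the measure on $\T$ that gives mass $\eta_x(t)/N$ to $x/N$. We consider two classes of initial data.
\begin{itemize}
 \item[\textbf{(I1)}] The rate $g$ is nondecreasing, $\rho_0$ is bounded, and $\pi^N_0\to\rho_0\dd z$ weakly in probability.
 \item[\textbf{(I2)}] The function $u_0=\Phi(\rho_0)/m$ is strictly positive and in $H^1(\T)$, and $H_N(0)=o(N)$.
\end{itemize}
The first class includes deterministic configurations and requires no entropy bound. The second requires no monotonicity of $g$.

\begin{theorem}\label{tm:hydro}
Assume \textbf{(I1)} or \textbf{(I2)}, and let $\rho$ solve \eqref{eq:pde}. For every $G\in C(\T)$,
\[
 \sup_{t\le T}\Bigl|\int G\dd\pi^N_t-\int_\T G\rho_t\dd z\Bigr|\to0\quad\text{in probability.}
\]
\end{theorem}

Now tag any one of the particles at time zero, and let $X_t$ be its position.

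\begin{theorem}\label{tm:tag}
Assume \textbf{(I1)} or \textbf{(I2)}. Suppose that $\E\sum_x\eta_x(0)\log(1+\eta_x(0))\le CN$ and that $X_0/N$ converges in law to $\zeta_0$. Then $(X_t/N)_{t\le T}$ converges in law in the Skorokhod space to $\zeta_t=\chi^{-1}(Y_t)$, where $Y$ is the unique weak solution of
\begin{equation}\label{eq:sde}
 \mathrm dY_t=v\,\sigma^2(\rho(t,\zeta_t))\dd t+\chi'(\zeta_t)\,\sigma(\rho(t,\zeta_t))\dd B_t,\qquad Y_0=\chi(\zeta_0).
\end{equation}
\end{theorem}

\begin{remark}
These limits are the ones found by the two-stage procedure, whenever that procedure applies. The paracontrolled solution of \cite{FHSX,FX} is a limit of classical solutions for mollified potentials, and by Proposition \ref{pr:pde} that limit is $\rho$. For a $C^1$ potential, It\^o's formula turns the second equation in \eqref{eq:formal} into \eqref{eq:sde}. In the setting of \cite{HLS} the coefficients of \eqref{eq:sde} converge uniformly as the mollification is removed, so the singular diffusion constructed there is $\zeta$.
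\end{remark}

Both theorems are deduced from the following bound.

\begin{theorem}\label{tm:ent}
Let $u_0\in H^1(\T)$ be strictly positive. For every initial law,
\[
 \sup_{t\le T}H_N(t)\le C\bigl(1+H_N(0)\bigr).
\]
The constant depends only on $g$, $T$, $u_0$ and an upper bound for $\max_{0\le x\le N}|V_N(x)|$.
\end{theorem}

For the last result, define the fluctuation field
\[
 \cY^N_t(G)=N^{-1/2}\sum_xG(x/N)\bigl(\eta_x(t)-\rho^N_x(t)\bigr).
\]
For $G\in H^1(\T)$ and $r\le t$, let $G_r=P_{r,t}G$ be the weak solution of
\begin{equation}\label{eq:back}
 \frac{m}{\Phi'(\rho)}\partial_rG_r+\partial_z\bigl(\tfrac12m\,\partial_zG_r\bigr)+j\,\partial_zG_r=0,\qquad G_t=G,
\end{equation}
in $L^\infty(0,t;H^1)\cap H^1(0,t;L^2)$. Its existence and uniqueness are shown in Section \ref{sc:clt}.

\begin{theorem}\label{tm:clt}
Let $u_0\in H^1(\T)$ be strictly positive, $\rho_0=R(mu_0)$ and $\mu^N_0=\nu^N_0$. The finite-dimensional distributions of $(\cY^N_t(G):t\le T,\ G\in H^1(\T))$ converge to those of a centred Gaussian field. The covariance of $\cY_t(G)$ and $\cY_s(\tilde G)$ is
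\[
 \int_\T\frac{\Phi(\rho_0)}{\Phi'(\rho_0)}\,P_{0,t}G\;P_{0,s}\tilde G\dd z+\int_0^{s\wedge t}\!\!\int_\T\Phi(\rho_r)\,\partial_zP_{r,t}G\;\partial_zP_{r,s}\tilde G\dd z\dd r.
\]
\end{theorem}

\section{Relative entropy method}\label{sc:4}

\subsection{Outline of proof}

For a product reference measure with fugacities $\varphi$, the entropy production contains the coefficients $A_N^*\varphi_x/\varphi_x$. In the Sinai-type environment a smooth $\varphi$ makes these of order $N^{3/2}$; for a constant $\varphi$ they equal $N^{3/2}(r_{x-1}-r_{x+1})$. With the choice \eqref{eq:lattice} they equal $\dot\rho^N_x/\varphi_x$, and the divergence form \eqref{eq:div} bounds them in $L^2$. This is shown in Section \ref{sc:pde}.

An $L^2$ bound is all that our replacement estimate needs, and Gronwall's inequality gives Theorem \ref{tm:ent} in Section \ref{sc:ent}. The hydrodynamic limit under \textbf{(I2)} follows, and a coupling extends it to \textbf{(I1)}. The tagged particle is then studied in the coordinate $\chi_N$, where its drift is bounded. The fluctuations come from a second use of the replacement estimate.

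For a probability measure $\mu=f\nu$ with $H(f)=\nu[f\log f]$, we use the entropy inequality $\mu[F]\le H(f)+\log\nu[e^F]$. We also use that, for probability densities,
\begin{equation}\label{eq:tilt}
 f'\le3f\quad\Longrightarrow\quad H(f')\le3\nu[f\log_+(3f)]\le C(1+H(f)).
\end{equation}

\subsection{Estimates for the equation}\label{sc:pde}

\begin{lemma}\label{lm:lattice}
The solution of \eqref{eq:lattice} exists for all times and satisfies $\min u_0\le u^N\le\max u_0$. Moreover,
\begin{equation}\label{eq:energy}
 \int_0^T\|\nabla u^N\|^2\dd t\le C,\qquad
 \sup_{t\le T}\|\nabla u^N\|^2+\int_0^T\|\dot u^N\|^2\dd t\le C\|u_0'\|_{L^2}^2,
\end{equation}
where $C$ depends on $u_0$ only through its maximum.
\end{lemma}

\begin{proof}
The first line of \eqref{eq:div} gives the maximum principle, and hence global existence. On the resulting range, $\dot\rho^N_x/\dot u^N_x=m_xR'(\varphi_x)$ lies between two positive constants. We drop the superscript $N$. Multiplying the second line of \eqref{eq:div} by $u_x$ and summing gives
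\[
 \frac{\mathrm d}{\mathrm dt}\frac1N\sum_x\int_0^{\rho_x}\frac{\Phi(s)}{m_x}\dd s=-\frac1N\sum_x\Bigl(c_x-\frac{j_N}{2N}\Bigr)(\nabla u_x)^2.
\]
The weights on the right equal $\frac12(p_xm_x+q_{x+1}m_{x+1})\ge\gamma$, which proves the first bound. Multiplying by $\dot u_x$ instead gives
\[
 \gamma\|\dot u\|^2+\frac{\mathrm d}{\mathrm dt}\frac1{2N}\sum_xc_x(\nabla u_x)^2\le|j_N|\,\|\dot u\|\,\|\nabla u\|.
\]
The second bound follows by Young's and Gronwall's inequalities, since $\|\nabla u(0)\|\le\|u_0'\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:pde}]
\textbf{Step 1.} We prove uniqueness. For two solutions with the same initial value, let $w$ be the difference of the densities and $\bar u$ the difference of the functions $u$. Then $w_t$ has mean zero, and $w\bar u\ge\gamma\bar u^2$ by boundedness. Let $G_t$ be the mean zero solution of $-\frac12(mG_t')'=w_t$, and put $\mathcal E=\int Gw=\frac12\int m(G')^2$. Since $\partial_tw\in L^2(0,T;H^{-1})$,
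\[
 \tfrac12\dot{\mathcal E}=\langle\partial_tw,G\rangle=-\int w\bar u+j\int\bar uG'\le C\mathcal E.
\]
As $\mathcal E(0)=0$, we obtain $w=0$.

\textbf{Step 2.} Let $u_0\in H^1$, and take any environments satisfying \textbf{(E)}, for instance $V_N(x)=V(x/N)$. By \eqref{eq:energy}, the linear interpolations of $u^N$ are bounded in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$. They are therefore equicontinuous. Along a subsequence they converge uniformly, and their gradients converge weakly. Summing \eqref{eq:div} by parts against a smooth function shows that the limit gives a solution. By Step 1 the whole sequence converges:
\begin{equation}\label{eq:conv}
 \sup_{t\le T}\max_x|\rho^N_x(t)-\rho(t,x/N)|\to0.
\end{equation}
This solution is continuous. The norms of $u$ in $L^\infty$ and $L^2(0,T;H^1)$ are bounded in terms of $\max u_0$ and $\max_{[0,1]}|V|$.

\textbf{Step 3.} Take $V^n$ and $\rho_0^n$ as in the statement, and solutions $\rho^n$ for which these two norms are uniformly bounded. Then $\partial_t\rho^n$ is bounded in $L^2(0,T;H^{-1})$. Along a subsequence, $\rho^n\to\rho$ in $C([0,T];H^{-1})$ and $u^n\to u$ weakly in $L^2(0,T;H^1)$. Consequently
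\[
 \gamma\iint(u^n-u)^2\le\iint\bigl(\rho^n-R(m^nu)\bigr)(u^n-u)\to0.
\]
Hence $\rho^n\to\rho=R(mu)$ in $L^2$, and $\rho$ is a solution.

Applied to smooth approximations of $u_0$, this proves existence for bounded data, with the bounds of Step 2. By uniqueness every solution has these bounds, so the same argument proves the stability statement. Finally, $u_s\in H^1$ for almost every $s$. Restarting at such a time and using Step 2 proves continuity for $t>0$.
\end{proof}

\subsection{Bounding $H_N(t)$}\label{sc:ent}

For $\nu=\otimes_x\cP_{\varphi_x}$ and $\rho_x=R(\varphi_x)$, define
\[
 w_x(k)=g(k)-\varphi_x-\Phi'(\rho_x)(k-\rho_x),\qquad
 D(f)=\sum_y\nu\Bigl[\bigl(\sqrt{f^{y+1}}-\sqrt{f^y}\bigr)^2\Bigr].
\]
The next estimate is proved in Section \ref{sc:5}. It asks for no regularity of $\varphi$ or $a$ in $x$.

\begin{lemma}[Global replacement]\label{lm:global}
Suppose that $K^{-1}\le\varphi_x\le K$ for all $x$. There is $C=C(g,K)$ such that, for every probability measure $\mu=f\nu$ of finite entropy, every $a:\T_N\to\mathbb R$ and every $\epsilon\in(0,1]$,
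\[
 \Bigl|\sum_xa_x\,\mu[w_x(\eta_x)]\Bigr|\le\epsilon N^2D(f)+\frac C\epsilon(1+\|a\|^2)(1+H(f)).
\]
\end{lemma}

Theorem \ref{tm:ent} is the case $s=0$ of the following statement.

\begin{proposition}\label{pr:ent}
Let $u_0\in H^1$ be strictly positive. If the process is started at time $s$ from any law, then
\[
 \sup_{s\le t\le T}H_N(t)+N^2\int_s^TD(f_t)\dd t\le C(1+H_N(s)).
\]
\end{proposition}

\begin{proof}
We may assume $H_N(s)<\infty$, so that $\E|\eta|<\infty$. Write $\mu,\nu,f$ for the objects at time $t$. The inequality
\[
 \alpha\log(\beta/\alpha)\le\beta-\alpha-(\sqrt\beta-\sqrt\alpha)^2
\]
and \eqref{eq:ibp} give
\begin{equation}\label{eq:yau}
 \partial_tH_N=\mu[L_N\log f]-\mu[\partial_t\log\nu]\le-\gamma N^2D(f)+\nu[L_Nf]-\mu[\partial_t\log\nu].
\end{equation}
Here and below, entropy computations are made on each of the finite sets $\{|\eta|=k\}$, integrated in time and then summed over $k$. The sum converges because the last two terms are bounded by $C_N(1+\E|\eta|)$, as the following formulas show.

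By \eqref{eq:ibp} and \eqref{eq:lattice}, with $a_x=\dot\rho^N_x/\varphi_x$,
\[
 \nu[L_Nf]=\sum_x(A_N^*\varphi)_x\,\nu[f^x]=\sum_xa_x\,\mu[g(\eta_x)],\qquad
 \partial_t\log\nu=\sum_xa_x\Phi'(\rho^N_x)(\eta_x-\rho^N_x).
\]
Conservation of mass gives $\sum_xa_x\varphi_x=0$. Therefore
\[
 \partial_tH_N\le-\gamma N^2D(f)+\sum_xa_x\,\mu[w_x(\eta_x)].
\]
By Lemma \ref{lm:lattice}, $\varphi$ stays between positive constants and $\int_0^T\|a\|^2\dd t\le C$. Lemma \ref{lm:global} with $\epsilon=\min(\gamma/2,1)$ gives
\[
 \partial_tH_N+\frac\gamma2N^2D(f)\le C(1+\|a\|^2)(1+H_N),
\]
and Gronwall's inequality finishes the proof.
\end{proof}

Let $b_x$ be either $\eta_x-\rho^N_x$ or $g(\eta_x)-\varphi_x$. For $\max|G_x|\le1$ and $0<\theta\le1$, independence gives $\log\nu^N_t[\exp(\theta|\sum_xG_xb_x|)]\le\log2+CN\theta^2$. Choosing $\theta^2=(1+H_N(t))/N$ in the entropy inequality, we obtain, whenever $1+H_N(t)\le N$,
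\begin{equation}\label{eq:rate}
 \mu^N_t\Bigl[\Bigl|\frac1N\sum_xG_xb_x\Bigr|\Bigr]\le C\max_x|G_x|\sqrt{\frac{1+H_N(t)}N}.
\end{equation}

\subsection{Proof of Theorem \ref{tm:hydro}}\label{sc:hydro}

\textbf{Step 1.} Under \textbf{(I2)}, convergence at each fixed time follows from Theorem \ref{tm:ent}, \eqref{eq:rate} and \eqref{eq:conv}.

\textbf{Step 2.} Let $g$ be nondecreasing, and couple two copies $\eta,\eta'$ of the process. At each site $x$ they jump together, in the same direction, at rate $N^2\min(g(\eta_x),g(\eta'_x))$. The remaining rate moves a particle in one copy only, and that copy has strictly more particles at $x$.

For an arc $I\subset\T_N$, possibly empty or full, let $d(I)=\sum_{x\in I}(\eta_x-\eta'_x)$. We claim that $\max_I|d(I)|$ never increases. Joint jumps do not change $d$. Suppose that $\eta$ alone jumps from $x$ to a neighbour $y$, so that $\eta_x-\eta'_x\ge1$. If $y\in I$ and $x\notin I$, the new value $d(I)+1$ lies between $d(I)$ and $d(I\cup\{x\})$. If $x\in I$ and $y\notin I$, the new value $d(I)-1$ lies between $d(I\setminus\{x\})$ and $d(I)$. In both cases the modified set is an arc. Other arcs are unaffected, and jumps of $\eta'$ are symmetric. This proves the claim.

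\textbf{Step 3.} Assume \textbf{(I1)}. Choose smooth, positive, uniformly bounded $u_0^n$ such that $\rho_0^n=R(mu_0^n)\to\rho_0$ in $L^1$. Start $\eta'$ from the local equilibrium measure built from $u_0^n$, so that Step 1 applies to it. Weak convergence to a measure without atoms implies convergence of the masses of arcs, uniformly over arcs. Thus, at time zero,
\[
 N^{-1}\max_I|d(I)|\le\|\rho_0-\rho_0^n\|_{L^1}+o(1)
\]
in probability, and by Step 2 this persists at all times. For $G\in C^1(\T)$, summation by parts gives
\[
 \Bigl|\int G\dd\pi^N_t-\int G\rho^n_t\dd z\Bigr|\le\bigl(\|G\|_\infty+\|G'\|_\infty\bigr)\|\rho_0-\rho_0^n\|_{L^1}+o(1).
\]
Letting $n\to\infty$ and using Proposition \ref{pr:pde} proves convergence at each fixed time.

\textbf{Step 4.} For a suitable $K$, the event $|\eta|\le KN$ has probability tending to one. On this event, and for smooth $G$, the process $N^{-1}\sum_x\eta_x(t)G(\chi_N(x))$ has bounded drift by \eqref{eq:harm}. Its martingale part has predictable quadratic variation $O(1/N)$. The convergence is therefore uniform in time for the test functions $G\circ\chi$, which are dense in $C(\T)$. \qed

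\subsection{Proof of Theorem \ref{tm:tag}}\label{sc:tag}

We describe the state by $(x,\xi)$, where $x$ is the position of the tag and $\xi=\eta-\delta_x$. Put
\[
 h(k)=\frac{g(k+1)}{k+1},\qquad\tilde g(k)=kh(k).
\]
Apart from the factor $N^2$, the tag jumps at rate $h(\xi_x)$. Untagged particles leave $y$ at rate $g^x_y(\xi_y)$, where $g^x_x=\tilde g$ and $g^x_y=g$ for $y\ne x$. The rate $\tilde g$ also satisfies \textbf{(R)}.

Let $\nu^*=\otimes_y\cP_{m_y}$ and $M=\sum_yR(m_y)$, and define the probability measure
\[
 \lambda(x,\xi)=M^{-1}(\xi_x+1)\,\nu^*(\xi+\delta_x).
\]
Direct substitution gives
\begin{equation}\label{eq:tagibp}
 \lambda(x,\xi+\delta_y)\,g^x_y(\xi_y+1)=m_y\lambda(x,\xi),\qquad \lambda(x,\xi)h(\xi_x)=M^{-1}m_x\nu^*(\xi).
\end{equation}
Together with $A_N^*m=0$, these identities show that $\lambda$ is stationary; compare \cite{HLS}. For a density $f$ with respect to $\lambda$, write $f^y(x,\xi)=f(x,\xi+\delta_y)$ and
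\[
 \tilde D(f)=\sum_y\lambda\Bigl[\bigl(\sqrt{f^{y+1}}-\sqrt{f^y}\bigr)^2\Bigr].
\]
Let $\eta^\ell_x=\ell^{-1}\sum_{i=1}^\ell\eta_{x+i}$. The following lemma is proved in Section \ref{sc:5}.

\begin{lemma}[Local replacement]\label{lm:local}
Let $\mu=f\lambda$ be a probability measure with $\mu[|\eta|]\le KN$. For all $a:\T_N\to[-1,1]$, $\varrho:\T_N\to[0,K]$ and $1\le\ell<N$,
\[
 \bigl|\mu\bigl[a_X\bigl(h(\xi_X)-\sigma^2(\varrho_X)\bigr)\bigr]\bigr|\le C\mu\bigl[|\eta^\ell_X-\varrho_X|\bigr]+C\omega_N(\ell)\bigl(1+N\tilde D(f)\bigr),
\]
where $\omega_N(\ell)=\sqrt{\ell/N}+\ell^{-1}+\max_{|x-y|\le\ell}|m_x-m_y|$ and $C$ depends only on $g$, $K$ and the bounds on $m$.
\end{lemma}

\textbf{Step 1.} The process $Y^N=\chi_N(X)$ has bounded drift, bounded rate of predictable quadratic variation, and jumps of size $O(1/N)$. It is therefore tight, with continuous limit points. By \eqref{eq:harm}, for smooth $G$,
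\begin{equation}\label{eq:mart}
 G(Y^N_t)-\int_0^th\bigl(\xi_{X_r}(r)\bigr)\,\mathcal AG(X_r/N)\dd r
\end{equation}
differs from a martingale by a uniformly vanishing error.

\textbf{Step 2.} We have $-\log\cP_{m_y}(k)\le C(1+k\log(1+k))$. The initial entropy relative to $\lambda$ is at most $\E[-\log\lambda(X_0,\xi(0))]$, which is at most $CN$ by assumption. It does not increase in time.

Fix $s<T$ and a random variable $\Psi\in[1,2]$ determined by the path up to time $s$. Let $\E'$ denote expectation weighted by $\Psi/\E\Psi$. Under $\E'$ the evolution after $s$ has the same generator, and by \eqref{eq:tilt} the entropy at time $s$ is at most $CN$. We repeat the computation \eqref{eq:yau} with $\lambda$ in place of $\nu$. Its last two terms vanish by stationarity, so the densities $f_r$ under $\E'$ satisfy
\[
 \int_s^TN\tilde D(f_r)\dd r\le C.
\]

\textbf{Step 3.} Apply Lemma \ref{lm:local} at time $r$ with $\varrho_x=\rho(r,x/N)$, $\ell=\lfloor\epsilon N\rfloor$, and $a_x$ a constant multiple of $\mathcal AG(x/N)$. By Step 2 and the continuity of $m$, the time integral of the second error term vanishes as $N\to\infty$ and then $\epsilon\to0$.

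For the first error term, Jensen's inequality and the moment assumption show that $|\eta|/N$ is uniformly integrable. Theorem \ref{tm:hydro} then gives, for $r>0$,
\[
 \limsup_{N\to\infty}\E'\max_x|\eta^\ell_x(r)-\rho(r,x/N)|\le\sup_{|z-z'|\le\epsilon}|\rho(r,z)-\rho(r,z')|.
\]
The right side is bounded and tends to zero with $\epsilon$. The expectation on the left is at most $C/\epsilon$, so dominated convergence applies to both limits. We conclude that
\[
 \E\Bigl[\Psi\int_s^t\bigl\{h(\xi_{X_r}(r))-\sigma^2(\rho(r,X_r/N))\bigr\}\mathcal AG(X_r/N)\dd r\Bigr]\to0.
\]
By linearity this holds for all uniformly bounded $\Psi$.

\textbf{Step 4.} The function $\sigma^2(\rho(r,z))\mathcal AG(z)$ is bounded, and continuous for $r>0$. By \eqref{eq:mart} and Step 3, every limit point of $Y^N$ solves the martingale problem of \eqref{eq:sde}. A one-dimensional martingale problem is well posed when its coefficients are bounded and measurable and its diffusion coefficient is bounded away from zero \cite[Exercise 7.3.3]{SV}. Lifting paths from the circle to the line, we see that the limit is unique. The theorem follows since $\chi_N$ converges uniformly to the homeomorphism $\chi$. \qed

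\subsection{Proof of Theorem \ref{tm:clt}}\label{sc:clt}

\textbf{Step 1.} Fix $t$ and $G\in H^1$. Let $G^N$ solve $\dot G^N_x=-\Phi'(\rho^N_x)A_NG^N_x$ on $[0,t]$, with terminal value $G(x/N)$. We have
\begin{equation}\label{eq:backlat}
 m_xA_NG^N_x=N(c_x\nabla G^N_x-c_{x-1}\nabla G^N_{x-1})+j_N\nabla G^N_{x-1}.
\end{equation}
The argument of Lemma \ref{lm:lattice}, run backwards in time, bounds $\max|G^N|$, $\sup_r\|\nabla G^N\|$ and $\int_0^t\|\dot G^N\|^2\dd r$. By \eqref{eq:backlat} and the one-dimensional Sobolev inequality applied to $c\nabla G^N$,
\begin{equation}\label{eq:gradsup}
 \int_0^t\Bigl(\|A_NG^N\|^2+\max_x|\nabla G^N_x|^2\Bigr)\dd r\le C.
\end{equation}
As in Section \ref{sc:pde}, subsequences of $G^N$ converge uniformly to a solution of \eqref{eq:back}, with weak convergence of the first derivatives.

Any solution in the stated class has $\partial_z(m\partial_zG_r)\in L^2([0,t]\times\T)$. We may therefore multiply \eqref{eq:back} by $\partial_rG_r$, and the same energy estimate gives uniqueness. So the whole sequence converges. Testing the lattice equation with $G^N$, and \eqref{eq:back} with $G_r$, shows that
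\[
 \int_0^t\frac1N\sum_xc_x(\nabla G^N_x)^2\dd r\to\int_0^t\!\!\int_\T\tfrac12m(\partial_zG_r)^2\dd z\dd r.
\]
Hence the gradients converge strongly in $L^2$.

\textbf{Step 2.} Fix $s<t$, and weight the law by a variable $\Psi\in[1,2]$ as in Section \ref{sc:tag}. By \eqref{eq:tilt} and Proposition \ref{pr:ent}, the weighted densities relative to $\nu^N_r$ satisfy
\begin{equation}\label{eq:bdd}
 \sup_{s\le r\le t}H(f_r)+N^2\int_s^tD(f_r)\dd r\le C.
\end{equation}
Put $U_r=N^{-1/2}\sum_xG^N_x(r)(\eta_x-\rho^N_x(r))$ and $Q_x=p_x(\nabla G^N_x)^2+q_x(\nabla G^N_{x-1})^2$. A jump across the edge $(x,x+1)$ changes $U_r$ by $\pm N^{-3/2}\nabla G^N_x$. Dynkin's formula and the equations for $G^N$ and $\rho^N$ give
\[
 \frac{\mathrm d}{\mathrm dr}\E'[e^{\mathrm iU_r}]=\E'\Bigl[e^{\mathrm iU_r}\Bigl(\frac{\mathrm i}{\sqrt N}\sum_x(A_NG^N)_x\,w_x(\eta_x)-\frac1{2N}\sum_xg(\eta_x)Q_x\Bigr)\Bigr]+O\bigl(N^{-3/2}\max_x|\nabla G^N_x|^3\bigr).
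\]
Since $\max|\nabla G^N|\le C\sqrt N$, the remainder integrates to $O(1/N)$ by \eqref{eq:gradsup}. By \eqref{eq:rate} and \eqref{eq:gradsup}, replacing $g(\eta_x)$ by $\varphi_x$ in the second sum costs $O(N^{-1/2})$ after integration.

\textbf{Step 3.} To treat the first sum, let $f'$ be the probability density proportional to $(2+\cos U_r)f_r$. Its entropy is bounded by \eqref{eq:tilt}. The function $\sqrt{2+\cos(\cdot)}$ is bounded and Lipschitz, and $\nu^N_r[f_r^y]=\E'[g(\eta_y)]/\varphi_y\le C$ by the entropy inequality. Thus
\[
 N^2D(f')\le CN^2D(f_r)+C\|\nabla G^N\|^2.
\]
Apply Lemma \ref{lm:global} to $f_r$, to $f'$, and to the analogous density with the sine. With \eqref{eq:gradsup} and \eqref{eq:bdd} this yields
\[
 \int_s^t\Bigl|\E'\Bigl[e^{\mathrm iU_r}\sum_x(A_NG^N)_x\,w_x(\eta_x)\Bigr]\Bigr|\dd r\le C.
\]
The first sum therefore also contributes $O(N^{-1/2})$.

\textbf{Step 4.} We solve the resulting linear differential equation and use Step 1. By \eqref{eq:rate}, $U_s-\cY^N_s(P_{s,t}G)\to0$ in $L^1$. For all uniformly bounded $\Psi$ determined by time $s$ we obtain
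\[
 \E\bigl[\Psi e^{\mathrm i\cY^N_t(G)}\bigr]=\E\bigl[\Psi e^{\mathrm i\cY^N_s(P_{s,t}G)}\bigr]\exp\Bigl(-\frac12\int_s^t\!\!\int_\T\Phi(\rho_r)(\partial_zP_{r,t}G)^2\dd z\dd r\Bigr)+o(1).
\]
Iterating this identity reduces any joint characteristic function to one at time zero. There the occupation numbers are independent with variances $\varphi_x/\Phi'(\rho^N_x)$, and Lyapunov's central limit theorem applies. Collecting the exponents gives the stated covariance. \qed

\section{Replacement estimates}\label{sc:5}

Both estimates start from the solution of a one-site Stein equation.

\begin{lemma}\label{lm:stein}
Let $0\le\phi\le K$. Suppose that $\cP_\phi[w]=0$ and $|w(k)|\le Kk$ for $k\ge1$. Define
\[
 F(k)=\sum_{i>k}\frac{w(i)\,\phi^{i-k-1}}{g(k+1)\cdots g(i)},\qquad k\ge0.
\]
Then $|F|\le C(g,K)$ and, with the first term read as zero when $k=0$,
\begin{equation}\label{eq:stein}
 g(k)F(k-1)-\phi F(k)=w(k),\qquad \phi\,\cP_\phi[F]=\sum_kkw(k)\cP_\phi(k).
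\end{equation}
If $w(k)=k-R(\phi)$, then also $F\ge\gamma(g,K)>0$.
\end{lemma}

\begin{proof}
By \textbf{(R)}, the term with $i=k+1+n$ is bounded in absolute value by $Kg_*^{-1}(\phi/g_*)^n/n!$. This bounds $F$. The first identity is immediate for $k\ge1$, and for $k=0$ it is the condition $\cP_\phi[w]=0$. The second follows by summing
\[
 \phi\,\cP_\phi(k)F(k)=\sum_{i>k}w(i)\cP_\phi(i)=-\sum_{i\le k}w(i)\cP_\phi(i)
\]
over $k$.

Now let $w(k)=k-R$ with $R=R(\phi)$. If $k\ge R-\frac12$, all terms defining $F(k)$ are nonnegative. The first one gives
\[
 F(k)\ge\frac{k+1-R}{g^*(k+1)}\ge\frac1{g^*(2R+1)}.
\]
If $k<R-\frac12$, the sum over $i\le k$ above gives $F(k)\ge(R-k)/\phi\ge1/(2K)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:global}]
Write $H=H(f)$, and label the sites $1,\dots,N$. We may assume $a\ne0$.

\textbf{Step 1.} Under $\cP_{\varphi_x}$, the covariance of $g(k)$ and $k$ is $\varphi_x$, and the variance of $k$ is $\varphi_x/\Phi'(\rho_x)$. So $w_x$ is orthogonal to both $1$ and $k$. By \eqref{eq:stein}, its Stein solution $F_x$ is bounded and has mean zero. Put
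\[
 B_x=a_x\varphi_xF_x(\eta_x),\qquad S_y=\sum_{x\le y}B_x,\qquad S_*=\max_y|S_y|.
\]
By \eqref{eq:stein} and \eqref{eq:ibp}, $a_x\mu[w_x]=\nu[B_x(f^x-f)]$. Summation by parts gives
\begin{equation}\label{eq:abel}
 \sum_xa_x\mu[w_x]=\frac1N\sum_{y=1}^N\nu[S_N(f^y-f)]-\sum_{y=1}^{N-1}\nu\Bigl[\Bigl(S_y-\frac yNS_N\Bigr)(f^{y+1}-f^y)\Bigr].
\end{equation}

\textbf{Step 2.} We collect some moment bounds. Under $\nu$ the variables $B_x$ are independent and centred, with $|B_x|\le C|a_x|$. Thus $S_*\le CN\|a\|$, and the maximal form of Hoeffding's inequality gives
\[
 \nu(S_*\ge s)\le2\exp\bigl(-\gamma s^2/(N\|a\|^2)\bigr).
\]
Let $\Xi=\sum_y(g(\eta_y)/\varphi_y-1)$ and $\hat\Xi=\min(\Xi^2/N,|\Xi|)$. Bernstein's inequality gives $\nu(\hat\Xi\ge s)\le2e^{-\gamma s}$. For a large constant $K'$ we also have
\[
 \nu\bigl[e^{|\eta|};|\eta|>K'N\bigr]\le e^{-K'N}\nu\bigl[e^{2|\eta|}\bigr]\le1.
\]
The entropy inequality now yields
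\begin{equation}\label{eq:moments}
 \frac{\mu[S_*^2]}{N\|a\|^2}+\mu[\hat\Xi]+\mu\bigl[|\eta|;|\eta|>K'N\bigr]+\max_y\mu[\eta_y]\le C(1+H).
\end{equation}

\textbf{Step 3.} Removing a particle from $y$ changes each partial sum by at most $C|a_y|$. By \eqref{eq:ibp}, the first sum in \eqref{eq:abel} therefore differs from $N^{-1}\mu[S_N\Xi]$ by at most
\[
 \frac CN\sum_y|a_y|\,\mu[\eta_y]\le C\|a\|(1+H).
\]
Considering the cases $|\Xi|\le N$ and $|\Xi|>N$ separately, we find
\[
 N^{-1}|S_N\Xi|\le N^{-1}S_*^2+C(1+\|a\|)\hat\Xi.
\]
By \eqref{eq:moments}, the first sum is at most $C(1+\|a\|^2)(1+H)$ in absolute value.

\textbf{Step 4.} In the second sum, factor $f^{y+1}-f^y$ as a difference of squares and apply Young's inequality. The absolute value of the sum is at most
\[
 \epsilon N^2D(f)+\frac4{\epsilon N^2}\sum_y\nu[S_*^2f^y].
\]
Using \eqref{eq:ibp} and $a_y^2\le N\|a\|^2$,
\[
 \sum_y\nu[S_*^2f^y]\le C\mu\bigl[|\eta|\,(S_*^2+N\|a\|^2)\bigr].
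\]
On $\{|\eta|\le K'N\}$ we use the first bound in \eqref{eq:moments}. On the complement we use $S_*\le CN\|a\|$ and the third bound. Both parts are at most $CN^2\|a\|^2(1+H)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:local}]
Inside $\lambda[\,\cdot\,]$, the letter $x$ denotes the position of the tag. Write $\tilde D=\tilde D(f)$ and $\phi_x=\Phi(\varrho_x)$.

\textbf{Step 1.} By the Cauchy--Schwarz inequality along the circle,
\[
 \bigl\|\sqrt{f^{x+i}}-\sqrt{f^{x+i'}}\bigr\|_{L^2(\lambda)}^2\le|i-i'|\,\tilde D,\qquad 0\le i,i'<N.
\]
By \eqref{eq:tagibp}, $\lambda[f^{x+i}]\le C\mu[\xi_{X+i}]$, and the average of the right side over $i$ is bounded. The triangle inequality in $L^2(\lambda)$ then gives the first of the following bounds. The second follows from it by Cauchy--Schwarz:
\begin{equation}\label{eq:move}
 \max_i\lambda[f^{x+i}]\le C(1+N\tilde D),\qquad
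 \max_{i\le\ell}\lambda\bigl[|f^{x+i}-f^x|\bigr]\le C\sqrt{\ell/N}\,(1+N\tilde D).
\end{equation}

\textbf{Step 2.} For $\phi>0$, the one-site measure with rate $\tilde g$ and fugacity $\phi$ is $(k+1)\cP_\phi(k+1)/R(\phi)$. The mean of $h$ under it is $\phi/R(\phi)=\sigma^2(R(\phi))$. At $\phi=0$ the mean is $g(1)=\sigma^2(0)$.

Let $\tilde F_x$ be the solution in Lemma \ref{lm:stein} for the rate $\tilde g$, the fugacity $\phi_x$ and the function $h-\sigma^2(\varrho_x)$. By \eqref{eq:stein} and \eqref{eq:tagibp}, the quantity to be estimated is
\[
 J:=\mu\bigl[a_X(h(\xi_X)-\sigma^2(\varrho_X))\bigr]=\lambda\bigl[a_x\tilde F_x(\xi_x)(m_xf^x-\phi_xf)\bigr].
\]

\textbf{Step 3.} Let $F_x$ be the solution for the rate $g$, the fugacity $\phi_x$ and the function $k-\varrho_x$. It lies between two positive constants. Define
\[
 \Theta(x,\xi)=a_x\tilde F_x(\xi_x)\Bigl(\frac1\ell\sum_{i=1}^\ell F_x(\xi_{x+i})\Bigr)^{-1}.
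\]
Then $\Theta$ is bounded, and it changes by at most $C/\ell$ when a particle is removed from one of the sites $x+1,\dots,x+\ell$. By its definition,
\[
 J=\frac1\ell\sum_{i=1}^\ell\lambda\bigl[\Theta\,F_x(\xi_{x+i})(m_xf^x-\phi_xf)\bigr].
\]

\textbf{Step 4.} In the $i$-th term we replace $m_xf^x$ by $m_{x+i}f^{x+i}$. By \eqref{eq:move}, the error is at most $C\omega_N(\ell)(1+N\tilde D)$. By \eqref{eq:tagibp}, with $y=x+i$,
\[
 \lambda\bigl[\Theta\,F_x(\xi_y)\,m_yf^y\bigr]=\lambda\bigl[\Theta(x,\xi-\delta_y)\,g(\xi_y)F_x(\xi_y-1)\,f\bigr].
\]
Replacing $\Theta(x,\xi-\delta_y)$ by $\Theta(x,\xi)$ costs at most $C\ell^{-1}(1+N\tilde D)$, again by \eqref{eq:move}. What remains is
\[
 \frac1\ell\sum_{i=1}^\ell\mu\Bigl[\Theta\bigl\{g(\xi_{X+i})F_X(\xi_{X+i}-1)-\phi_XF_X(\xi_{X+i})\bigr\}\Bigr]=\mu\bigl[\Theta\,(\eta^\ell_X-\varrho_X)\bigr],
\]
by \eqref{eq:stein}. Since $\Theta$ is bounded, the lemma follows.
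\end{proof}

\end{document}
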